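\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{exam}{Example}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{The Minimum Delay of DMT Optimal Asymmetric Space-Time Lattice Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A space-time lattice code for $n$ transmit antennas, $m<n$ receive antennas and delay $T$ is called well fitting if its rank is $2mT$, the real dimension of the received signal. This is the least rank compatible with the optimal diversity-multiplexing gain trade-off (DMT). It is proven that a DMT optimal well fitting code exists if and only if $T\geq n+m-1$. In particular, no square well fitting code is optimal when $1<m<n$, whatever its algebraic structure. For shorter delays, almost every well fitting lattice is optimal at all multiplexing gains $r\geq\lfloor (n+m-T)/2\rfloor$, and no well fitting lattice extends this range. The converse turns optimality into a bound on short vectors along a flow on the space of lattices, and refutes that bound by an entropy argument. A conjecture of Vehkalahti and Luzzi on approximately universal lattices follows.
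\end{abstract}

\begin{IEEEkeywords}
asymmetric space-time block codes, diversity-multiplexing gain trade-off (DMT), lattices, inverse determinant sums, Jordan algebras, unipotent flows.
\end{IEEEkeywords}

\section{Introduction}

In this paper we determine when a lattice space-time code can achieve the optimal diversity-multiplexing gain trade-off (DMT) \cite{ZT} while having no more dimensions than the receiver can observe.

Consider a Rayleigh fading channel with $n$ transmit and $m$ receive antennas. Orders of division algebras give lattices of rank $2n^2$ in $M_n(\C)$ that are DMT optimal for every $m$ \cite{EKPKL}. When $m<n$, as in a typical downlink, these lattices are too large for the receiver. The signal received during $T$ channel uses has only $2mT$ real dimensions, so the channel cannot embed a lattice of higher rank as a lattice, and ordinary sphere decoding does not apply. A rank below $2mT$, on the other hand, loses multiplexing gain. Lattices of rank exactly $2mT$ are therefore called \emph{well fitting} \cite{VL}.

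Many well fitting codes of delay $T=n$ have been built from division algebras and related structures. Apart from the case $m=1$, none was known to be DMT optimal. It was not clear whether the right algebraic structure was still missing or whether no such code exists.

We will prove that no such code exists, and that the least delay at which a well fitting code can be optimal is exactly $n+m-1$. This is the block length at which Gaussian random codes become optimal \cite{ZT}. For lattices of full rank, division algebras bring the delay down from $n+m-1$ to $n$. For well fitting lattices it cannot be reduced by even one channel use.

The existence part is a short random coding argument, and most of the paper concerns the converse. We have to show that every well fitting lattice that survives an outage test has many points close to the matrices of low rank. The DMT only sees exponents, so these points must be closer than Minkowski's theorem guarantees by a power of the SNR. Division algebra lattices of full rank have no such points, so the proof must make real use of the inequality $m<n$. We show that a lattice can avoid such points only if its real span carries a certain Jordan algebra, and that for $m<n$ this algebra causes too much outage at high rates.

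\subsection{Contents of the paper}

Section \ref{sec:players} gives the definitions and the main theorem. The existence part is proved in Section \ref{sec:random}. In Section \ref{sec:converse} we derive two consequences of optimality, and deduce the converse from one algebraic and one dynamical statement. Section \ref{sec:cor} contains corollaries. The proofs of the two statements are postponed to Sections \ref{sec:algebra} and \ref{sec:dynamics}, which can be read independently of each other.

\subsection{Related work}

El Gamal, Caire and Damen \cite{ECD} showed that random lattice codes of full rank $2nT$ are optimal for $T\geq n+m-1$. Elia \emph{et al.} \cite{EKPKL} reached $T=n$ with the non-vanishing determinant (NVD) property, and Tavildar and Viswanath \cite{TV} gave the more general criterion of approximate universality. Regularized decoders preserve the DMT of such codes also when $m<n$ \cite{JE}. Our result is a bound on rank and delay, and not a bound on decoding complexity.

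For $m=2$ and for $m=n-1$, Lu and Hollanti \cite{LH} constructed optimal non-square codes that use only $m$ antennas at a time. Vehkalahti, Lu and Luzzi \cite{VLL} studied lattices of less than full rank through inverse determinant sums. Their lower bound for these sums, when attained, gives optimality for multiplexing gains in $[0,1]$. Srinath and Rajan \cite{SR} stated that every well fitting NVD code is optimal. Vehkalahti and Luzzi \cite{VL} gave a counterexample, and proved that real and quaternionic codes are suboptimal except in the $2\times1$ channel. Their paper is the closest to ours. It leaves open the existence of optimal square well fitting codes for $1<m<n$. As far as we know, this question had not been settled for any such pair $(n,m)$.

The passage from Diophantine inequalities to flows on lattices is due to Dani \cite{Dani}. The flow we use was studied by Shah and Yang \cite{SY}, whose equidistribution theorem has no rate and so does not detect DMT exponents. Polynomial rates are known in several special settings \cite{LM,LMW,Yang,Lin}. We do not use these theorems, but our argument borrows ideas from the subject. We gain one unipotent direction at a time as in \cite{Ratner}, and compare the entropies of expanding and contracting directions as in \cite{MT}. We use a finite-scale form of the product structure in \cite{EK}, found by averaging entropy over scales as in \cite{Hochman}. Projection estimates were brought into effective unipotent dynamics in \cite{LM}, and ours is a Fourier estimate in the spirit of \cite{Kaufman}. The use of $\mathfrak{sl}_2$-triples in Lemma \ref{lem:structure} is similar to that in \cite{SY}.

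\subsection{Main contributions of this paper}

\begin{itemize}
\item The exact minimum delay of DMT optimal well fitting codes, for all $m<n$.
\item For every shorter delay $T\geq n$, the longest interval $[r_0,m]$ of multiplexing gains on which such a code can be optimal.
\item A proof of Conjecture 1 of \cite{VL}.
\item A proof that, in almost every subspace of well fitting dimension, no lattice attains the inverse determinant sum bound of \cite{VLL}.
\end{itemize}

\section{The Players and the Main Theorem}\label{sec:players}

\subsection{The channel and its DMT}

Throughout the paper $1\leq m<n\leq T$. Full diversity is impossible for $T<n$. The channel is
\[
Y=\sqrt{\rho/n}\,HX+W,
\]
where $X\in M_{n\times T}(\C)$ is the codeword and $\rho$ is the SNR. The matrices $H\in M_{m\times n}(\C)$ and $W\in M_{m\times T}(\C)$ have independent standard complex Gaussian entries. The receiver knows $H$ and uses maximum likelihood decoding. We write $\|\cdot\|$ for the Frobenius norm, $f\ll g$ for $f=O(g)$, and $f\asymp g$ for $f\ll g\ll f$.

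Let $d^*(r)$ be the piecewise linear function through the points $(j,(n-j)(m-j))$, $0\leq j\leq m$. Its slope on $[j-1,j]$ is $-(n+m+1-2j)$. Zheng and Tse \cite{ZT} proved that no scheme of multiplexing gain $r$ has diversity gain above $d^*(r)$, and that
\begin{equation}\label{eq:outage}
\Pr\{\det(I+\rho HH^\dagger)\leq\rho^r\}=\rho^{-d^*(r)+o(1)},\qquad 0<r\leq m.
\end{equation}

\subsection{Well fitting lattice codes}

Let $L\subset M_{n\times T}(\C)$ be a lattice of rank $N$, that is, the $\Z$-span of $N$ matrices that are independent over $\R$. Put $L(M)=\{X\in L:\|X\|\leq M\}$. As in \cite{VLL}, the code of multiplexing gain $r>0$ is
\[
C_L(\rho)=M^{-1}L(M),\qquad M=\rho^{rT/N}.
\]
Let $P_e$ be its average error probability. We say that $L$ is \emph{optimal at $r$} if $P_e\leq\rho^{-d^*(r)+o(1)}$ as $\rho\to\infty$, and \emph{DMT optimal} if this holds for all $r\in(0,m]$.

If $N<2mT$, the minimum distance of $\sqrt\rho\,C_L(\rho)$ stays bounded at $r=N/(2T)<m$, so $L$ is not DMT optimal.

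\begin{definition}
The lattice $L$ is \emph{well fitting} if $N=2mT$. In this case $M=\rho^{r/(2m)}$.
\end{definition}

From now on $N=2mT$. The words ``almost every lattice'' refer to Lebesgue measure on bases.

\begin{thm}\label{thm:main}
Let $r_0=\max\{0,\lfloor(n+m-T)/2\rfloor\}$.
\begin{itemize}
\item[(a)] Almost every well fitting lattice is optimal at all positive $r\in[r_0,m]$.
\item[(b)] If $0<r_1<r_0$, then no well fitting lattice is optimal at all $r\in[r_1,m]$.
\end{itemize}
In particular, a DMT optimal well fitting lattice exists if and only if $T\geq n+m-1$.
\end{thm}

\begin{exam}
Take four transmit and two receive antennas. No lattice of rank $16$ in $M_4(\C)$ is DMT optimal, although almost every one is optimal on $[1,2]$. With one more channel use, almost every lattice of rank $20$ in $M_{4\times5}(\C)$ is DMT optimal. The optimal $4\times4$ division algebra codes have rank $32$.
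\end{exam}

\section{The DMT of Random Well Fitting Lattices}\label{sec:random}

We show that a random lattice of rank $2mT$ meets the random coding bound of \cite{ZT} up to logarithmic factors.

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}(a)]
Let the basis $B_1,\dots,B_N$ consist of independent standard complex Gaussian matrices. For $z\in\Z^N$ put $X_z=\sum z_jB_j$, and define
\[
\Phi(\rho,K)=\EE_H\min\Big\{1,\sum_{0<|z|\leq K}\exp\big(-\rho\|HX_z\|^2/K^2\big)\Big\}.
\]
For fixed $H$, the mean over the basis of the term indexed by $z$ is
\[
\det\big(I+\rho|z|^2K^{-2}HH^\dagger\big)^{-T}\leq(K/|z|)^{N}\det(I+\rho HH^\dagger)^{-T}.
\]
Also $\sum_{0<|z|\leq K}|z|^{-N}\ll\log K$. By Markov's inequality and the Borel--Cantelli lemma, almost every basis therefore satisfies
\[
\Phi(\rho,K)\ll(\log\rho\,\log K)^3\,\EE_H\min\{1,K^N\det(I+\rho HH^\dagger)^{-T}\}
\]
for all $\rho,K\in\{2,4,8,\dots\}$.

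Fix such a basis. Differences of points of $L(M)$ have $|z|\ll M$. The union bound, applied for each $H$, gives $P_e\leq\Phi(\rho',K)$ for suitable powers of two $\rho'\asymp\rho$ and $K\asymp M$. By \eqref{eq:outage}, the diversity gain is at least
\[
\min_{r\leq s\leq m}\{d^*(s)+T(s-r)\}.
\]
On $[r_0,m]$ the slopes of $d^*$ have absolute value at most $n+m-1-2r_0\leq T$. For $r\geq r_0$ the minimum is thus $d^*(r)$.
\end{IEEEproof}

\section{What DMT Optimality Forces on a Lattice}\label{sec:converse}

Let $L$ be well fitting, and let $V$ be its real span. We fix an integer $k$ with $1\leq k\leq r_0$. Then
\begin{equation}\label{eq:k}
2k\leq m\qquad\text{and}\qquad T<n+m+1-2k.
\end{equation}
We will show that $L$ cannot be optimal both just below $m$ and just below $k$.

\subsection{Errors caused by short vectors}

\begin{lemma}\label{lem:error}
Suppose that $L$ is optimal at $r=j-\eps$, where $j\in\{1,\dots,m\}$ and $0<\eps<1$. Let $P$ be a uniformly distributed $j\times n$ matrix with orthonormal rows. The probability that some nonzero $X\in L$ satisfies
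\begin{equation}\label{eq:short}
\|X\|\leq M/2,\qquad\|PX\|\leq M\rho^{-1/2}
\end{equation}
is at most $\rho^{-\eps(n+m+1-2j)+o(1)}$.
\end{lemma}
\begin{IEEEproof}
The eigenvalues of $HH^\dagger$ have density proportional to $\prod_a\lambda_a^{n-m}e^{-\lambda_a}\prod_{a<b}(\lambda_a-\lambda_b)^2$. Hence, with probability $\gg\rho^{-(n-j)(m-j)}$, all singular values of $H$ are at most $1/2$ and the $m-j$ smallest are at most $\rho^{-1/2}$. Let $P$ be formed from the $j$ leading right singular vectors. Its row space is uniform and independent of the singular values.

On this event \eqref{eq:short} implies $\|HX\|\leq M\rho^{-1/2}$. For every $X'\in L(M/2)$, the points $X'$ and $X'+X$ then give codewords that are received at distance at most $1$, so their two error probabilities have sum $\gg1$. Since $|L(M/2)|\gg|L(M)|$, the error probability given $H$ is $\gg1$. The probability in the lemma is therefore $\ll\rho^{(n-j)(m-j)}P_e$.
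\end{IEEEproof}

\subsection{High rates and a pencil of matrices}

Put $p=n-m+1$, so that $p\geq2$. For an $m\times n$ matrix $P$ with orthonormal rows, the map $X\mapsto PX$ goes from $V$ to a real space of the same dimension. Let $\Delta(P)$ be the absolute value of its determinant.

\begin{definition}
The space $V$ is \emph{regular} if $\EE_P\,\Delta(P)^{-\gamma}<\infty$ for all $0<\gamma<p/T$.
\end{definition}

\begin{proposition}\label{prop:regular}
If $L$ is optimal at $m-\eps$ for some $0<\eps<1/(2T)$, then $V$ is regular.
\end{proposition}
\begin{IEEEproof}
Let $s_1,\dots,s_N\leq1$ be the singular values of $X\mapsto PX$. The convex body \eqref{eq:short} in $V$ has volume
\[
\gg\frac{(M\rho^{-1/2})^N}{\prod_a\max\{s_a,\rho^{-1/2}\}}\geq\frac{\rho^{-\eps T}}{\max\{\Delta(P),\rho^{-1/2}\}}.
\]
If $\rho$ is large and $\Delta(P)\leq c\rho^{-\eps T}$ for a small constant $c$, the body contains a nonzero point of $L$ by Minkowski's theorem. Lemma \ref{lem:error} with $j=m$ now gives $\Pr\{\Delta(P)\leq\theta\}\leq\theta^{p/T-o(1)}$ as $\theta\to0$.
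\end{IEEEproof}

Assume from now on that $V$ is regular. By \eqref{eq:k},
\[
(m-k+1)p\geq p+2(m-k)=n+m+1-2k>T,
\]
so we may take $\gamma=1/(m-k+1)$. By Fubini's theorem we can fix the first $m-1$ rows of $P$ so that the integral of $\Delta^{-\gamma}$ over the last row is finite. Multiplying $L$ on the left by a unitary matrix does not change $P_e$. We may thus assume that these rows are the first $m-1$ coordinate vectors, and that $\Delta\neq0$ when the last row is the $m$th coordinate vector.

Let $E$ be $\C^T$ regarded as a real space, and let $X_1,\dots,X_n\in E$ be the rows of $X$. The first $m$ rows now identify $V$ with $E^m$. For $c=(c_m,\dots,c_n)\in\C^p$, define $A(c)\in\End_\R(E)$ by
\[
A(c)x=c_mX_m+\dots+c_nX_n,\qquad\text{where }X=(0,\dots,0,x)\in E^m=V.
\]
Then $A(\lambda c)=\lambda A(c)$ for $\lambda\in\C$, and $A(1,0,\dots,0)=1$. Our choice of rows says that
\begin{equation}\label{eq:pencil}
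\int_{|c|=1}|{\det}_\R A(c)|^{-1/(m-k+1)}\,dc<\infty.
\end{equation}

\subsection{Low rates and a flow on the space of lattices}

Split $V=V_1\oplus V_0$, where $V_1=E^k$ holds the first $k$ rows and $V_0=E^{m-k}$ the next $m-k$. Put $\g_+=\Hom_\R(V_0,V_1)$ and $\g_-=\Hom_\R(V_1,V_0)$. For $t\in\R$ and $S\in\g_+$ define elements of $\mathrm{SL}(V)$ by
\[
a_t(y,x)=\big(e^{t(m-k)/m}y,\;e^{-tk/m}x\big),\qquad u_S(y,x)=(y+Sx,\;x).
\]
They satisfy $a_tu_Sa_{-t}=u_{e^tS}$. Let $\mathcal X$ be the space of lattices in $V$ having the same covolume as $L$. For $\Lambda\in\mathcal X$, let $\alpha(\Lambda)$ be the inverse length of its shortest nonzero vector, and put
\[
\sigma=2m(n+m+1-2k),\qquad G_\tau(\Lambda)=\max_{0\leq t\leq\tau}\alpha(a_t\Lambda)^\sigma.
\]
The second inequality in \eqref{eq:k} says exactly that $\sigma>N$.

\begin{definition}\label{def:tame}
A real subspace $U\subset\g_+$ is \emph{tame} if there are subspaces $U_\nu\to U$, lattices $\Lambda_\nu\in\mathcal X$ and times $\tau_\nu\to\infty$ such that
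\[
\EE_S\,G_{\tau_\nu}(u_S\Lambda_\nu)\leq e^{o(\tau_\nu)},
\]
where $S$ is uniform in the unit ball of $U_\nu$. It is \emph{transitive} if $Ux=V_1$ for some $x\in V_0$. We also define
\[
U^-=\{Z\in\g_-:SZS\in U\text{ for all }S\in U\}.
\]
\end{definition}

For $c\in M_{k\times(n-k)}(\C)$ and $X=(y,x)\in V$, write
\[
(I_k\;\;c)X=\beta(c)y+\psi(c)x.
\]
Here $\beta(0)=1$, and $\psi$ is a linear map with values in $\g_+$. Let $U_0$ be the image of $\psi$. It depends only on $V$.

\begin{proposition}\label{prop:tame}
If $L$ is optimal at all $r\in[k-\eps_0,k)$ for some $0<\eps_0<1$, then $U_0$ is tame.
\end{proposition}
\begin{IEEEproof}
For $c$ in a small ball $\Omega$ around $0$, put $\varphi(c)=\beta(c)^{-1}\psi(c)$ and $\Lambda_t(c)=a_tu_{\varphi(c)}L$. The derivative $\varphi'(0)$ is $\psi$. The row spaces of $(I_k\;\;c)$ form a chart of the Grassmannian, and the corresponding matrices $P$ satisfy $\|PX\|\asymp|y+\varphi(c)x|$.

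Take $\rho=e^{2t}$ and $r=k-\eps$ with $0<\eps\leq\eps_0$, so that $M=e^{t(k-\eps)/m}$. If $\alpha(\Lambda_t(c))\geq Ce^{\eps t/m}$ for a large constant $C$, then \eqref{eq:short} has a nonzero solution. By Lemma \ref{lem:error}, these $c$ have measure at most $(e^{\eps t/m})^{-\sigma}e^{o(t)}$. Using finite grids of values of $\eps$ with arbitrarily small mesh, we obtain
\begin{equation}\label{eq:moment}
\int_\Omega\min\{\alpha(\Lambda_t(c)),e^{\eta t}\}^\sigma\,dc\leq e^{o(t)},\qquad\eta=\eps_0/m.
\end{equation}

Let $\tau=\eta t/2$, and let $\mathcal C$ be a real complement of $\ker\psi$. Let $b$ be uniform in a ball of $\mathcal C$ whose image under $\psi$ contains the ball of radius $2$ in $U_0$. Apply \eqref{eq:moment} at the times $t+s$, and average over the ball $|c|\leq1/t$. We find a point $c_t$ in that ball such that
\[
\sum_{s=0}^{\lceil\tau\rceil}\EE_b\min\{\alpha(\Lambda_{t+s}(c_t+e^{-t}b)),e^{\eta t}\}^\sigma\leq e^{o(t)}.
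\]
By Taylor's formula,
\[
\Lambda_{t+s}(c_t+e^{-t}b)=u_{O(e^{s-t})}\,a_s\,u_{\varphi'(c_t)b}\,\Lambda_t(c_t),
\]
and the first factor is bounded. The term $s=0$ shows that $\alpha(\Lambda_t(c_t))\leq e^{o(t)}$. All values of $\alpha$ in the sum are then at most $e^{\tau+o(t)}$, so the truncation has no effect. The subspaces $\varphi'(c_t)\mathcal C\to U_0$, the lattices $\Lambda_t(c_t)$ and the times $\tau$ satisfy Definition \ref{def:tame}.
\end{IEEEproof}

\subsection{The converse}

The following two results are proved in Sections \ref{sec:algebra} and \ref{sec:dynamics}, respectively.

\begin{proposition}\label{prop:algebra}
Suppose that \eqref{eq:pencil} holds. Then every subspace $U\supset U_0$ with $\dim U^-\geq\dim U$ is transitive.
\end{proposition}

\begin{thm}\label{thm:dynamics}
Every tame subspace is contained in a subspace $U$ that satisfies $\dim U^-\geq\dim U$ and is not transitive.
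\end{thm}

Together they show that $U_0$ is not tame. By Proposition \ref{prop:tame} we conclude the following.

\begin{thm}\label{thm:converse}
Let $V$ be regular, and let $k$ be an integer with $1\leq k\leq r_0$. No lattice spanning $V$ is optimal on an interval $[k-\eps_0,k)$ with $\eps_0>0$.
\end{thm}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}(b)]
If $L$ is optimal on $[r_1,m]$, its span is regular by Proposition \ref{prop:regular}. This contradicts Theorem \ref{thm:converse} with $k=r_0$. The last assertion of Theorem \ref{thm:main} follows because $r_0=0$ exactly when $T\geq n+m-1$.
\end{IEEEproof}

\section{Corollaries for Square Codes}\label{sec:cor}

In this section $T=n$, so that $r_0=\lfloor m/2\rfloor$. We first prove Conjecture 1 of \cite{VL}.

\begin{corollary}
Let $m<n$, and let $L\subset M_n(\C)$ have rank $2mn$. Suppose that the product of the $m$ smallest singular values is bounded away from zero on $L\setminus\{0\}$. Then $n=2$ and $m=1$, as for the Alamouti code.
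\end{corollary}
\begin{IEEEproof}
A lattice with this property is DMT optimal, by the criterion of \cite{TV} in the form given in \cite[Corollary 1]{VL}. Theorem \ref{thm:main} forces $m=1$. Every line in $V$ has nonzero lattice points arbitrarily close to it, by Minkowski's theorem. Hence all nonzero elements of $V$ are invertible. By \cite{ALP}, a real subspace of $M_n(\C)$ with this property has dimension at most $2b+2$, where $2^b$ is the largest power of two dividing $n$. The inequality $2n\leq2b+2$ gives $n=2$.
\end{IEEEproof}

For a lattice $L\subset M_n(\C)$ whose nonzero elements are invertible, consider the inverse determinant sum
\[
S_L^{2m}(M)=\sum_{0\neq X\in L(M)}|\det X|^{-2m}.
\]
For rank $2mn$, the lower bound of \cite{VLL} on its growth exponent is $2m(m-1)$.

\begin{corollary}
Let $1<m<n$. For almost every real subspace $V\subset M_n(\C)$ of dimension $2mn$, every such lattice $L$ spanning $V$ satisfies
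\[
\limsup_{M\to\infty}\frac{\log S_L^{2m}(M)}{\log M}>2m(m-1).
\]
\end{corollary}
\begin{IEEEproof}
Almost every $V$ is regular, by Theorem \ref{thm:main}(a) and Proposition \ref{prop:regular}. The union bound gives $P_e\ll(M^2/\rho)^{mn}S_L^{2m}(2M)$. If the claim failed, we would have $P_e\leq\rho^{-mn+r(n+m-1)+o(1)}$, and $L$ would be optimal on $(0,1]$. This contradicts Theorem \ref{thm:converse} with $k=1$.
\end{IEEEproof}

\section{Jordan Algebras and the Proof of Proposition \ref{prop:algebra}}\label{sec:algebra}

Let $U\supset U_0$ satisfy $\dim U^-\geq\dim U$. We write $\End(V)=M_m(\R)\otimes\End_\R(E)$ and denote the matrix units by $e_{jl}$. By its definition, $U_0$ contains $e_{jl}$ for $j\leq k<l$, and every $A(c)$ is the $(1,m)$ entry of an element of $U_0$.

\subsection{Two preliminary lemmas}

\begin{lemma}\label{lem:structure}
There is a real subspace $\A\subset\End_\R(E)$, containing all $A(c)$, such that $U=M_{k\times(m-k)}(\A)$. It is closed under the product $P\circ Q=PQ+QP$. If $m\geq3$, it is closed under ordinary multiplication.
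\end{lemma}
\begin{IEEEproof}
Let $\mathfrak s_0$ consist of the maps $Z\in\End(V_1)\oplus\End(V_0)$ with $[Z,U]\subset U$, and put $\mathfrak s=U^-\oplus\mathfrak s_0\oplus U$. For $S,S'\in U$ and $Z\in U^-$, polarization gives
\begin{equation}\label{eq:triple}
[[S,Z],S']=SZS'+S'ZS\in U.
\end{equation}
Hence $[U,\mathfrak s]\subset\mathfrak s$.

Let $\omega$ span the top exterior power of $\mathfrak s$, inside the exterior algebra of $\End(V)$ with its adjoint action. For $j\leq k<l$, the element $e_{jl}$ acts nilpotently on $\mathfrak s$, so it kills $\omega$. The element $\sum_{j\leq k<l}(e_{jj}-e_{ll})$ multiplies $\omega$ by $m(\dim U-\dim U^-)\leq0$.

Decompose $\omega$ into weight vectors for the diagonal matrices in $\mathfrak{sl}_m(\R)$. Each component is killed by these $e_{jl}$, so by the representation theory of $\mathfrak{sl}_2$ it has a nonnegative eigenvalue for each $e_{jj}-e_{ll}$. These eigenvalues have a nonpositive sum, so they all vanish, and the component is also killed by each $e_{lj}$. The elements $e_{jl}$ and $e_{lj}$ generate $\mathfrak{sl}_m(\R)$. Thus $\mathfrak s$ is an $\mathfrak{sl}_m(\R)$-submodule of
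\[
\End(V)=\big(\mathfrak{sl}_m(\R)\otimes\End_\R(E)\big)\oplus\big(I\otimes\End_\R(E)\big).
\]
The adjoint representation is absolutely irreducible, so the nontrivial isotypic part of $\mathfrak s$ is $\mathfrak{sl}_m(\R)\otimes\A$ for a subspace $\A$. This gives $U=M_{k\times(m-k)}(\A)$ and $U^-=M_{(m-k)\times k}(\A)$. In particular $\A$ contains all $A(c)$, and so contains $1$.

For $P,Q\in\A$, apply \eqref{eq:triple} to $S=e_{1m}\otimes P$, $Z=e_{m1}$ and $S'=e_{1l}\otimes Q$. The choice $l=m$ gives $P\circ Q\in\A$. If $m\geq3$, then $m-k\geq2$ by \eqref{eq:k}, and the choice $l=m-1$ gives $PQ\in\A$.
\end{IEEEproof}

Let $\mathcal R$ be the associative real algebra generated by all $A(c)$.

\begin{lemma}\label{lem:module}
The $\mathcal R$-module $E$ is generated by $m-k$ elements.
\end{lemma}
\begin{IEEEproof}
We claim that each simple module occurs at most $m-k$ times in a composition series of $E$. The semisimple module $E/\mathrm{rad}(\mathcal R)E$ is then a quotient of $\mathcal R^{m-k}$, and Nakayama's lemma finishes the proof.

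Suppose that a simple module $F$ occurs at least $m-k+1$ times. Its real dimension $q$ satisfies $q\leq2T/(m-k+1)<2p$. Let $A_F(c)$ be the action of $A(c)$ on $F$. On the unit sphere we have $|\det_\R A(c)|\ll|\det A_F(c)|^{m-k+1}$, so $|\det A_F(c)|^{-1}$ is integrable by \eqref{eq:pencil}.

Consider the pairs of unit vectors $(c,v)\in\C^p\times F$ with $|A_F(c)v|\leq\theta$. For fixed $v$, the linear map $c\mapsto A_F(c)v$ has a nonzero kernel of codimension at most $q$, so these $c$ have measure $\gg\theta^q$. For fixed $c$, the cone over these $v$ lies in an ellipsoid of volume $\ll\theta^q|\det A_F(c)|^{-1}$. Hence
\[
\int_{\Sigma_\theta}|\det A_F(c)|^{-1}\,dc\gg1,
\]
where $\Sigma_\theta$ is the set on which the least singular value of $A_F(c)$ is at most $\theta$. As $\theta\to0$ these sets decrease to a null set, which contradicts integrability.
\end{IEEEproof}

\subsection{Transitivity}

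\begin{IEEEproof}[Proof of Proposition \ref{prop:algebra}]
If $m\geq3$, then $\mathcal R\subset\A$. The generators from Lemma \ref{lem:module} form a vector $x\in E^{m-k}$ with $Ux=E^k$.

Let $m=2$, so that $k=1$ and $U=\A$. Write $A(c)=A'(c)+A''(c)$, where $A'$ is $\C$-linear and $A''$ is antilinear. Both $\A$ and $\mathcal R$ contain the scalar $\ii=\sqrt{-1}$. The map $P\mapsto\ii\circ P$ kills antilinear maps and multiplies linear ones by $2\ii$. Thus $\A$ contains all complex multiples of the linear part of each of its elements.

Let $\mathcal B$ be the set of linear or antilinear $P$ for which $P,\ii P\in\A$. It contains all $A'(c)$ and $A''(c)$, since $\ii A(c)=A(\ii c)$. If $P,Q\in\mathcal B$ and $Q$ is antilinear, then $PQ,QP\in\mathcal B$. Indeed, $\A$ contains
\[
P\circ Q=PQ+QP\qquad\text{and}\qquad(\ii P)\circ Q=\ii(PQ-QP).
\]
If $P$ is antilinear, these maps are linear and can be multiplied by $\ii$. If $P$ is linear, then $\A$ also contains $P\circ(\ii Q)=\ii(PQ+QP)$ and $(\ii P)\circ(\ii Q)=QP-PQ$.

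By induction on length, $\mathcal B$ contains every word in the letters $A'(c),A''(c)$ that has at least one antilinear letter. If there are two or more such letters, split the word just after the first one. If there is only one, split off a linear letter at an end. These words span a two-sided ideal $\mathcal I$ of $\mathcal R$, and $\mathcal I\subset\A$. By Lemma \ref{lem:module}, a generic $x\in E$ has $\mathcal Rx=E$, and hence
\[
\mathcal IE=\mathcal Ix\subset\A x.
\]

It remains to show that $\A x$ maps onto the complex vector space $\bar E=E/\mathcal IE$, which we may assume is nonzero. On $\bar E$ the map $A(c)$ is $\C$-linear. Its complex determinant $f(c)$ is a homogeneous holomorphic polynomial, monic in $c_m$. If $f$ had a nonconstant factor $g^2$, we would have $|\det_\R A(c)|^{-1/2}\gg|g(c)|^{-2}$ on the unit sphere. Since $p\geq2$, the polynomial $g$ vanishes on a complex hypersurface that meets the sphere, and $|g|^{-2}$ is not integrable. This contradicts \eqref{eq:pencil}.

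So $f$ is squarefree, and its discriminant in $c_m$ is not identically zero. Some $A(c)$ therefore has distinct eigenvalues on $\bar E$, and a generic vector is cyclic for it. As $\A$ contains all complex polynomials in $A'(c)$, we get $\A x=E$ for generic $x$.
\end{IEEEproof}

\section{Unipotent Orbits and the Proof of Theorem \ref{thm:dynamics}}\label{sec:dynamics}

We show that a tame subspace is never transitive, and that it can be enlarged to a bigger tame subspace whenever $\dim U^-<\dim U$. Theorem \ref{thm:dynamics} follows by taking a tame subspace of maximal dimension containing the given one.

\subsection{Transitive subspaces}

\begin{lemma}
A transitive subspace is not tame.
\end{lemma}
\begin{IEEEproof}
Suppose that $Ux_0=V_1$, and that $U_\nu,\Lambda_\nu,\tau_\nu$ are as in Definition \ref{def:tame}. There is an open cone around $(0,x_0)$ such that, for $(y,x)$ in the cone, $0<\theta<1$ and large $\nu$,
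\[
\Pr\nolimits_S\{|y+Sx|\leq\theta|x|\}\gg\theta^{2kT}.
\]
Tameness gives $\alpha(\Lambda_\nu)\leq e^{o(\tau_\nu)}$. By Minkowski's second theorem, the covering radius of $\Lambda_\nu$ is then $e^{o(\tau_\nu)}$, so $\Lambda_\nu$ has a vector of length $e^{o(\tau_\nu)}$ in the cone. Taking $\theta=e^{-\tau_\nu}$, we get
\[
\EE_S\,\alpha(a_{\tau_\nu}u_S\Lambda_\nu)^\sigma\geq\exp\big((\sigma k/m-2kT-o(1))\tau_\nu\big).
\]
Since $\sigma>2mT$, this contradicts tameness.
\end{IEEEproof}

\subsection{A smoothing lemma}

The next lemma supplies the new direction. Roughly, if a shift determined by $Y$ cannot be detected from the shifted variable, then its law is smooth in the direction of some such shift. A weight with a small mean then has a small mean along a segment.

\begin{lemma}\label{lem:smooth}
Fix Euclidean spaces $\mathcal V,\mathcal W,\mathcal U$ and constants $C\geq1$ and $0<c_0<1$. There is $c_1>0$ such that the following holds for all small $\eps>0$ and all $\ell\geq\ell(\eps)$.

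Let $(X,Y)$ be a random vector in $\mathcal V\times\mathcal W$ of norm at most $C$. Suppose that the density of $Y$ and the conditional densities $f_y$ of $X$ given $Y=y$ are at most $e^{C\ell}$. Let $S$ be independent and uniform in the unit ball of $\mathcal U$. Let $Q_S:\mathcal W\to\mathcal V$ be linear maps that depend polynomially on $S$, with degree at most $2$ and $Q_0=0$. Let $g_S$ be positive functions on $\mathcal V$ with $g_S(z+b)\leq C(1+e^\ell|b|)^Cg_S(z)$. Assume the following.
\begin{itemize}
\item[(i)] The mutual information $I(X+Q_SY;Y\mid S)$ is at most $\eps^2\ell$.
\item[(ii)] $\EE\,g_S(X+Q_SY)\leq e^{\eps^2\ell}$.
\item[(iii)] There is a set $\mathcal Y_0$ with $\Pr\{Y\in\mathcal Y_0\}\geq c_0$ such that $\Pr\{Y\in\mathcal Y_0\cap K\}\leq e^{-c_0\ell}$ whenever all the sets $Q_SK$, $|S|\leq1$, have diameter at most $e^{-(1-c_0)\ell}$.
\end{itemize}
Then there are $S$, a point $z$ and a unit vector $v$ such that the mean of $g_S(z+sv)$ over $|s|\leq e^{-(1-c_1)\ell}$ is at most $e^{2\eps\ell}$.
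\end{lemma}
\begin{IEEEproof}
\emph{Step 1: fixing the size of the density.} Let $f^S$ be the density of $X+Q_SY$ given $S$, and put
\[
\iota=\log\big(f_Y(X)/f^S(X+Q_SY)\big).
\]
We have $\EE\,\iota\leq\eps^2\ell$ by (i), and $\EE\,e^{-\iota}\leq1$. Hence $\Pr\{\iota>\eps\ell\}\leq2\eps$. With probability at least $1-9\eps$, the pair $(X,Y)$ therefore satisfies
\begin{equation}\label{eq:good}
\Pr\nolimits_S\{\iota>\eps\ell\}\leq\tfrac14,\qquad\EE_S\,g_S(X+Q_SY)\leq e^{\eps\ell},\qquad f_Y(X)\geq e^{-\ell}.
\end{equation}
There are $O(\ell)$ dyadic ranges for $f_Y(X)$. So for some $\lambda$, the event $\mathcal E$ that \eqref{eq:good} holds, $Y\in\mathcal Y_0$ and $\lambda\leq f_Y(X)<2\lambda$ has probability $\gg1/\ell$. Let $f'_y$ be $f_y$ restricted to $\mathcal E$, so that $\|f'_y\|_2^2\leq2\lambda$. The set $\mathcal Y=\{y:\int f'_y\geq\ell^{-2}\}$ lies in $\mathcal Y_0$ and has probability at least $\ell^{-2}$. Put
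\[
\Omega_S=\{z:f^S(z)\geq\lambda e^{-\eps\ell},\ g_S(z)\leq4e^{\eps\ell}\}.
\]
Then $\Vol(\Omega_S)\leq e^{\eps\ell}/\lambda$. On $\mathcal E$, we have $X+Q_SY\in\Omega_S$ for at least half of all $S$.

\emph{Step 2: choosing the direction.} Put $\mu(K)=\Pr\{Y\in\mathcal Y\cap K\}$ and $\kappa=c_0/(4C)$. The ratio $\mu(K)/\Vol(K)^\kappa$ is bounded over convex bodies $K$. Choose $K$ for which it is at least half of the supremum. Comparison with a fixed ball gives
\[
\mu(K)\gg\ell^{-2}\Vol(K)^\kappa\geq\ell^{-2}\big(e^{-C\ell}\mu(K)\big)^\kappa,
\]
and hence $\mu(K)>e^{-c_0\ell}$. By (iii) there are $S_1$ in the unit ball and $w\in Q_{S_1}(K-K)$ with $|w|>e^{-(1-c_0)\ell}$.

Let $\mu'$ be the law of $Y$ conditioned on $\mathcal Y\cap K$. For convex $K'\subset K$ we have $\mu'(K')\leq2(\Vol(K')/\Vol(K))^\kappa$. Define
\[
F_S(z)=\int f'_y(z-Q_Sy)\,d\mu'(y).
\]
By Step 1,
\begin{equation}\label{eq:mass}
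\EE_S\int_{\Omega_S}F_S\geq\tfrac12\ell^{-2},\qquad\EE_S\int F_S\,g_S\leq e^{\eps\ell}.
\end{equation}

\emph{Step 3: smoothness along $w$.} Let $|\xi\cdot w|\geq R\geq1$. The linear form $y'\mapsto\xi\cdot Q_{S_1}y'$ varies by at least $R$ on $K$. For each $y$, the slab
\[
\{y'\in K:|\xi\cdot Q_{S_1}(y-y')|\leq R^{1/2}\}
\]
thus has volume $\ll R^{-1/2}\Vol(K)$ by convexity, and $\mu'$-measure $\ll R^{-\kappa/2}$.

Van der Corput's lemma \cite[Proposition 2.1]{SW} states that $|\EE_Se^{\ii\phi(S)}|\ll\|\phi\|^{-1/2}$ for a real polynomial $\phi$ of degree at most $2$ with $\phi(0)=0$, where $\|\phi\|$ is the norm of its coefficients. For $y'$ outside the slab this gives $|\EE_Se^{\ii\xi\cdot Q_S(y-y')}|\ll R^{-1/4}$. Expanding the square and using $2|ab|\leq|a|^2+|b|^2$, we obtain
\[
\EE_S|\widehat{F_S}(\xi)|^2\ll R^{-\kappa/2}\int|\widehat{f'_y}(\xi)|^2\,d\mu'(y).
\]
Without the factor $R^{-\kappa/2}$, this holds for every $\xi$. For $0<|\theta|\leq1$, Plancherel's theorem with $R=|\theta|^{-1/2}$ now gives
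\begin{equation}\label{eq:translate}
\EE_S\|F_S-F_S(\cdot+\theta w)\|_2^2\ll\lambda(\theta^2R^2+R^{-\kappa/2})\ll\lambda|\theta|^{\kappa/4}.
\end{equation}

\emph{Step 4: conclusion.} Put $v=w/|w|$ and $c_1=\kappa c_0/(32C)$. If $|s|\leq e^{-(1-c_1)\ell}$, then $sv=\theta w$ with $|\theta|\leq e^{-c_0\ell/2}$, and $g_S(z+sv)\ll e^{(Cc_1+\eps)\ell}$ for $z\in\Omega_S$. Replace $F_S(z)$ by $F_S(z+sv)$ below, and bound the error by the Cauchy--Schwarz inequality and \eqref{eq:translate}. For small $\eps$ we get
\[
\EE_S\int_{\Omega_S}F_S(z)\,g_S(z+sv)\,dz\leq e^{\eps\ell}+O\big(e^{(Cc_1+2\eps-\kappa c_0/16)\ell}\big)\leq2e^{\eps\ell}.
\]
Averaging over $s$ and comparing with the first inequality in \eqref{eq:mass} proves the lemma.
\end{IEEEproof}

\subsection{Enlarging a tame subspace}

It remains to verify the hypotheses of Lemma \ref{lem:smooth} for a small piece of an orbit. The orbit has dimension at least $\dim U$ in the expanding directions $\g_+$. Conservation of entropy forces the same in the contracting directions $\g_-$, and this does not fit inside $U^-$.

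\begin{proposition}
If $U$ is tame and $\dim U^-<\dim U$, then $U$ is properly contained in a tame subspace.
\end{proposition}
\begin{IEEEproof}
Let $d=\dim U$, and take $U_\nu,\Lambda_\nu,\tau_\nu$ from Definition \ref{def:tame}. Fix a large integer $J$. Below, $o(\cdot)$ refers to $\nu\to\infty$ with $J$ fixed, and implied constants depend on neither $J$ nor $\nu$. Define $\ell$ by $e^\ell=\lfloor e^{\tau_\nu/(4J^2)}\rfloor$, and put $\delta=e^{-\ell}$.

Let $S_0$ be uniform in a cube of diameter $1$ centered at the origin of $U_\nu$. Consider the random lattices
\[
x_s=a_{s\ell}\,u_{S_0}\Lambda_\nu,\qquad s=J^2,\dots,2J^2.
\]
For $S\in U_\nu$ we have $u_Sx_s=a_{s\ell}u_{S_0+\delta^sS}\Lambda_\nu$. Uniformly for bounded $S$, the laws of $u_Sx_s$ and $x_s$ thus differ by $O(\delta)$ in total variation, and
\begin{equation}\label{eq:weight}
\EE\,G_{(2J+1)\ell}(u_Sx_s)\leq e^{o(\ell)}.
\end{equation}

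\emph{Step 1: labels.} Write $\mathfrak{sl}(V)=\g_+\oplus\g_0\oplus\g_-$, where $\g_0$ is block diagonal. Call $x\in\mathcal X$ \emph{thick} if $W\mapsto\exp(W)x$ is injective on the ball of radius $\delta$. By reduction theory this holds when $\alpha(x)\leq\delta^{-c}$ for a small constant $c$. By \eqref{eq:weight}, $x_s$ is thick with probability $1-o(1)$.

Give $\mathcal X$ the metric induced by a right invariant metric on $\mathrm{SL}(V)$, and choose a maximal $\delta^{J+1}$-separated set of thick points. It has $e^{O(J\ell)}$ elements, since $\mathcal X$ has finite volume. Write each thick $x$ as $\exp(W)x^*$, where $x^*$ is a nearest point of this set and $|W|\ll\delta^{J+1}$.

For integers $j_+,j_0,j_-\in[J+1,2J+2]$, the \emph{label} $[x]_{j_+,j_0,j_-}$ consists of $x^*$ and the grid cubes of sides $\delta^{j_+},\delta^{j_0},\delta^{j_-}$ that contain the three components of $W$. All points that are not thick get one extra label. There are $e^{O(J\ell)}$ labels. Let $h_s(j_+,j_0,j_-)$ be the Shannon entropy of the label of $x_s$.

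For $|W|,|W'|\ll\delta^{J+1}$ we have
\begin{equation}\label{eq:linear}
\exp(W)\exp(W')=\exp\big(W+W'+O(\delta^{2J+2})\big).
\end{equation}
Let $B\subset\mathfrak{sl}(V)$ be the centered box with the three given side lengths. By \eqref{eq:linear}, thick points with the same label differ by an element of $\exp(O(1)B)$. Conversely, a set $\exp(O(1)B)x$ carries $O(1)$ labels. Two labelings that correspond to comparable boxes thus determine each other up to $O(1)$ choices, outside an event of probability $o(1)$. Their entropies then differ by $o(\ell)$. Conjugation by $a_\ell$ multiplies $\g_\pm$ by $\delta^{\mp1}$, and $x_s=a_\ell x_{s-1}$. Hence, whenever all indices are in range,
\begin{equation}\label{eq:equivariance}
h_s(j_+,j_0,j_-)=h_{s-1}(j_++1,j_0,j_--1)+o(\ell).
\end{equation}

\emph{Step 2: four entropy estimates.} Let $J<j\leq2J$, and put $\mathcal Q=[x_s]_{j,j,j}$. Write the coordinate of $x_s$ as $W=W_{\mathcal Q}+\delta^jZ$, where $W_{\mathcal Q}$ is the corner of its cube. Put $Z=0$ if $x_s$ is not thick. From now on, brackets without indices denote rounding to the grid of side $\delta$, and $\Ent$ denotes entropy. Define
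\[
D(s,j)=h_s(j+1,j,j)-h_s(j,j,j)=\Ent([Z_+]\mid\mathcal Q).
\]
We use the first formula also for $j=2J+1$. Always $0\leq D(s,j)\ll\ell$.

Condition on a subcube of side $\asymp\delta^{s+j}$ containing $S_0$. Then $x_s$ is uniform on a piece of a $U_\nu$-orbit of size $\asymp\delta^j$. On this piece $\mathcal Q$ takes $O(1)$ values, and each thick label $[x_s]_{j+1,j,j}$ has probability $\ll\delta^d$. Therefore
\begin{equation}\label{eq:e1}
D(s,j)\geq d\ell-o(\ell).
\end{equation}
Now let $s>J^2$. Conditioning decreases entropy, so \eqref{eq:equivariance} gives
\begin{align}
\Ent([Z_+]\mid[Z_0],[Z_-],\mathcal Q)&\geq h_s(j+1,j+1,j+2)-h_s(j,j+1,j+2)\notag\\
&=D(s-1,j+1)+o(\ell).\label{eq:e2}
\end{align}
Applying \eqref{eq:equivariance} to $h_s(j,j,j+1)$ gives
\begin{equation}\label{eq:e3}
\Ent([Z_-]\mid\mathcal Q)=D(s-1,j)+h_{s-1}(j,j,j)-h_s(j,j,j)+o(\ell).
\end{equation}
Finally, for $S$ in the unit ball of $U_\nu$, let
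\[
\pi_SZ=(u_SZu_S^{-1})_+=Z_++SZ_0-Z_0S-SZ_-S.
\]
The labels $[u_Sx_s]_{j,j,j}$ and $\mathcal Q$ correspond to comparable boxes around $x_s$. The same holds for $[u_Sx_s]_{j+1,j,j}$ and $(\mathcal Q,[\pi_SZ])$. Since $u_Sx_s$ and $x_s$ have almost the same law, we have, uniformly in $S$,
\begin{equation}\label{eq:e4}
\Ent([\pi_SZ]\mid\mathcal Q)=D(s,j)+o(\ell).
\end{equation}

\emph{Step 3: choosing a cell.} Choose $s$ and $j$ uniformly with $J^2<s\leq2J^2$ and $J<j\leq2J$. By telescoping, both $D(s,j)-D(s-1,j+1)$ and $h_{s-1}(j,j,j)-h_s(j,j,j)$ have mean $O(\ell/J)$. For each value of $(s,j,\mathcal Q)$, use the conditional law of $Z$ to define
\[
\Gamma=\EE_S\Ent([\pi_SZ])-\Ent([Z_+]\mid[Z_0],[Z_-]).
\]
Always $\Gamma\geq-O(1)$, because $[\pi_SZ]$, $[Z_0]$ and $[Z_-]$ determine $[Z_+]$ up to $O(1)$ choices. By \eqref{eq:e2} and \eqref{eq:e4}, the mean of $\Gamma$ is $O(\ell/J)$ for large $\nu$.

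The entropy $\Ent([Z_-])$ is at most $\ell\dim\g_-$. By \eqref{eq:e1} and \eqref{eq:e3}, its mean is at least $(d-O(1/J))\ell$. It is thus at least $(d-\frac14)\ell$ with probability $\gg1$.

Given $\eps>0$, take first $J$ and then $\nu$ large. By Markov's inequality and \eqref{eq:weight}, there is a value of $(s,j,\mathcal Q)$, with $\mathcal Q$ a thick label, for which the conditional law satisfies
\begin{equation}\label{eq:cell}
\Gamma\leq\tfrac12\eps^2\ell,\qquad\Ent([Z_-])\geq(d-\tfrac14)\ell,\qquad\EE\,G_\ell(u_{S'}a_{j\ell}u_Sx_s)\leq e^{\eps^2\ell/2}.
\end{equation}
Here $S$ is uniform in the unit ball of $U_\nu$, and $S'$ is uniform in a ball of $U_\nu$ of large constant radius. We condition on this value from now on.

\emph{Step 4: applying Lemma \ref{lem:smooth}.} Replace $Z$ by a uniform point of its $\delta$-cube. This changes $\Gamma$ by $O(1)$. Let $\Pi$ be the orthogonal projection of $\g_+$ onto $U_\nu^\perp$, and put
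\[
X=\Pi Z_+,\qquad Y=(Z_0,Z_-),\qquad Q_SY=\Pi(SZ_0-Z_0S-SZ_-S).
\]
Then $X+Q_SY=\Pi\pi_SZ$, and the densities are bounded as required. Data processing and the comparison of differential entropy with the entropy of the rounded variable give
\[
I(X+Q_SY;Y\mid S)\leq I(\pi_SZ;Y\mid S)\leq\Gamma+O(1).
\]
This proves (i).

Put $\Lambda^S=a_{j\ell}u_S\exp(W_{\mathcal Q})x^*$. For $z\in U_\nu^\perp$, let $g_S(z)$ be the mean of $G_\ell(u_{z+S''}\Lambda^S)$ over $S''$ in the unit ball of $U_\nu$. The growth condition on $g_S$ holds because $a_tu_ba_{-t}=u_{e^tb}$. By \eqref{eq:linear},
\[
a_{j\ell}u_Sx_s=\exp(O(\delta))\,u_{\pi_SZ}\Lambda^S.
\]
Left multiplication by $\exp(O(\delta))$ changes $G_\ell$ by a bounded factor, and $\pi_SZ-\Pi\pi_SZ$ is a bounded element of $U_\nu$. The last inequality in \eqref{eq:cell} therefore implies (ii).

For (iii), let $\mathcal Y_0$ be the set on which the $\delta$-cube of $Z_-$ has probability at most $\delta^{d-1/2}$. We have
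\[
\Ent([Z_-])\leq\log2+(d-\tfrac12)\ell+\Pr\{Y\in\mathcal Y_0\}\,\ell\dim\g_-,
\]
so $\Pr\{Y\in\mathcal Y_0\}\gg1$ by \eqref{eq:cell}. Consider on $\g_-$ the seminorm $\sup_S|\Pi(SZ_-S)|$, taken over the unit ball of $U_\nu$. As $\nu\to\infty$ it converges to a seminorm with kernel $U^-$. For large $\nu$ it is therefore $\asymp|Z_-|$ on the orthogonal complement of $U^-$.

Suppose that all $Q_SK$ have diameter at most $\delta^{1-c_0}$. Since $(Q_S+Q_{-S})Y=-2\Pi(SZ_-S)$, the projection of $K$ to $\g_-$ has diameter at most $\delta^{1-c_0}$ in this seminorm. Once the $U^-$ component of $Z_-$ is known to within $\delta$, the other component is thus known to within $O(\delta^{1-c_0})$. As $\dim U^-\leq d-1$, at most $O(\delta^{-(d-1)-c_0\dim\g_-})$ values of $[Z_-]$ occur when $Y\in K$. Hence
\[
\Pr\{Y\in\mathcal Y_0\cap K\}\ll\delta^{1/2-c_0\dim\g_-}.
\]
This proves (iii) for a small constant $c_0$. The constants $C$ and $c_0$, and hence $c_1$, do not depend on $\eps$, $J$ or $\nu$.

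\emph{Step 5: the larger subspace.} Take $S,z,v$ from Lemma \ref{lem:smooth}. Put $U'_\nu=U_\nu\oplus\R v$ and $\theta=\delta^{1-c_1}$. The mean of $G_\ell(u_b\Lambda^S)$ over the points $b$ of the cylinder
\[
\{z+S''+tv:S''\in U_\nu,\ |S''|\leq1,\ |t|\leq\theta\}
\]
is at most $e^{2\eps\ell}$. Disjoint balls of radius $\theta$ fill a fixed proportion of this cylinder. On one of them, with center $z'$, the mean is $\ll e^{2\eps\ell}$. The lattice $\Lambda'=a_{(1-c_1)\ell}u_{z'}\Lambda^S$ then satisfies
\[
\EE_b\,G_{c_1\ell}(u_b\Lambda')\ll e^{2\eps\ell},
\]
where $b$ is uniform in the unit ball of $U'_\nu$.

Now let $\eps\to0$, choosing $J$ and then $\nu$ so that $\ell\to\infty$. Since $c_1$ is fixed, the right side is $e^{o(c_1\ell)}$. A subsequence of the spaces $U'_\nu$ converges to a tame subspace of dimension $d+1$ that contains $U$.
\end{IEEEproof}

This completes the proof of Theorem \ref{thm:dynamics}, and with it the proof of Theorem \ref{thm:main}.

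\section{Concluding Remarks and Open Questions}

We have found the least delay at which a lattice of rank $2mT$ can be DMT optimal, and the interval of high multiplexing gains that remains available below that delay.

Several questions are left open. The converse gives a strict loss of diversity but not its size, so the best DMT curve of a square well fitting code below $r_0$ is still unknown. The optimal lattices of delay $n+m-1$ in Section \ref{sec:random} are not explicit, and it would be useful to have explicit ones with good coding gain for all $n$ and $m$. Finally, we have not treated the intermediate ranks. When $m\geq2$, must every DMT optimal lattice in $M_n(\C)$ have full rank $2n^2$?

\end{document}
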